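# Exact Elastic Vector Solitons and Their Amplitude–Speed Law in a Discrete Flexible Mechanical Metamaterial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elastic vector solitons of the rotating-squares lattice of Deng, Raney, Tournat and Bertoldi without replacing the lattice by a continuum. Under an explicit open condition, which we verify for the experimental parameters, we prove that every speed slightly below the sound speed is the speed of an exact travelling wave with one $\mathrm{sech}^2$-type core and exponentially small periodic tails. We determine the core to all orders in its amplitude $\Lambda$, and give the amplitude–speed law in closed form with error $O(\Lambda^3)$. The original continuum model has error of order $\Lambda$ in this law, and the revised model of Duong and Reynolds has error of order $\Lambda^2$. At a given speed, both underestimate the width by about 18%, however small the amplitude.

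## 1. Introduction

Flexible mechanical metamaterials owe their response to their geometry. Stiff units joined by soft hinges can rotate through large angles, so the structure is strongly nonlinear even when each hinge is a linear spring. Such structures carry solitons, transition waves and nonlinear periodic waves; see the review [5]. These waves are usually analysed by passing to a continuum equation, whose accuracy is then judged against simulations.

Deng, Raney, Tournat and Bertoldi [1] observed pulses of coupled translation and rotation in an array of rotating squares [6]. They derived a lattice model and reduced its continuum limit to a Klein–Gordon equation with quadratic nonlinearity. Later work treated large pre-deformations, cubic terms and cnoidal waves [3, 4, 5]. Duong and Reynolds [2] restored quadratic terms omitted in [1] and analysed the resulting phase plane. At one amplitude, this reduced the discrepancy with a simulated speed by one ninth. To our knowledge, none of these reductions has an error estimate, and the lattice itself has not been shown to carry such a pulse.

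Here we answer both questions at small amplitude.

- *Existence.* For every speed slightly below the sound speed, the lattice has an exact single-pulse travelling wave with exponentially small periodic tails (Theorem 1).
- *Amplitude, speed and width.* The core has an asymptotic expansion to all orders. Its first terms give explicit laws that correct those of [1, 2] (Theorem 2).
- *Localized data.* A pulse without tails follows the same laws over the Korteweg–de Vries time scale, up to an exponentially small error (Theorem 3).

Solitary waves with small ripples are called nanopterons. They were constructed for water waves and model equations in [8–11], and for dimer lattices in [12–14]; see [15] for a recent account. From this literature we take the core-plus-ripple ansatz, the perturbation about the KdV soliton (see also [7]), the use of a $\tanh$ to join phase-shifted ripples, and the contour shift that gives exponential smallness.

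Those constructions involve one resonant wave number. The present pulse is subsonic and resonates with two, which leads to small divisors. We avoid them as follows. Dirichlet's theorem gives a rational number exponentially close to the ratio of the two wave numbers. An exponentially small prestrain then makes the ratio exactly rational, so that the tail is a two-mode periodic wave of the kind studied in [16, 17]. This step works at every speed in the range, and we have not seen it used before.

Section 2 recalls the lattice and states our assumption. Section 3 derives a consistent continuum limit. Section 4 constructs the waves and proves the three theorems. Section 5 compares the results with [1, 2], and the appendix verifies the assumption.

## 2. Discrete model

Let $U_j$ and $\theta_j$ be the displacement and rotation of the $j$-th column of squares. The parameters are the pre-rotation $\theta_0\in(0,\pi/2)$, the stiffness ratio $K\in(0,1)$ and the inertia parameter $\alpha>0$. With $\varphi_j=\theta_j+\theta_0$, the equations of [1, 2] are

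$$
\begin{aligned}
\ddot U_j={}&U_{j+1}-2U_j+U_{j-1}-\frac{\cos\varphi_{j+1}-\cos\varphi_{j-1}+K(\theta_{j+1}-\theta_{j-1})\sin\varphi_j}{2\cos\theta_0},\\
\alpha^{-2}\ddot\theta_j={}&-K(\theta_{j+1}+6\theta_j+\theta_{j-1})-2(U_{j+1}-U_{j-1})\cos\theta_0\sin\varphi_j\\
&+\sin\varphi_j\,[\cos\varphi_{j+1}+6\cos\varphi_j+\cos\varphi_{j-1}-8\cos\theta_0]\\
&+\cos\varphi_j\,[\sin\varphi_{j+1}-2\sin\varphi_j+\sin\varphi_{j-1}].
\end{aligned}\tag{1}
$$

The term with $K$ in the first equation breaks conservation of momentum. Our construction uses no conservation law.

We seek $U_j=u(\zeta)$ and $\theta_j=\eta(\zeta)$ with $\zeta=j-cT$. Put
$$r=u'\cos\theta_0,\quad v=(r,\eta),\quad X=\cos(\theta_0+\eta)-\cos\theta_0,\quad Y=\sin(\theta_0+\eta).$$
Write $f_\pm=f(\cdot\pm1)$, $\delta f=\frac12(f_+-f_-)$ and $\Delta f=f_+-2f+f_-$. Then $\delta=M_1\partial$ and $\Delta=M_2\partial^2$, where $M_1,M_2$ are averages over $[\zeta-1,\zeta+1]$ with symbols
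$$m_1=\frac{\sin k}{k},\qquad m_2=\frac z{k^2},\qquad z=2-2\cos k .$$
System (1) becomes

$$
\begin{aligned}
(M_2-c^2)r'&=\delta X+KY\delta\eta,\\
\alpha^{-2}c^2\eta''&=-K(\Delta+8)\eta-4YM_1r+Y(\Delta+8)X+(X+\cos\theta_0)\Delta Y .
\end{aligned}\tag{2}
$$

We use the constants
$$
\tau=\sin\theta_0\cos\theta_0,\quad \gamma=4(1-K),\quad g=\gamma\sin^2\theta_0,\quad \lambda=1-c^2,
$$
$$
d_0=8(K+\sin^2\theta_0),\qquad d_1=\cos2\theta_0-K .
$$
Integrating the first equation, we see that (2) follows from

$$Lv=N(v)+(y,0),\qquad y'=F(v).\tag{3}$$

Here $L$ is the Fourier multiplier with symbol
$$
L(k)=\begin{pmatrix}m_2-c^2&(1-K)m_1\sin\theta_0\\ 4m_1\sin\theta_0&d\end{pmatrix},\qquad d=d_0+d_1z-\frac{c^2k^2}{\alpha^2}.
$$
The component $N_2$ is the nonlinear part of the right-hand side of the second equation in (2), and
$$
N_1=M_1(X+\eta\sin\theta_0)+\frac{K\cos\theta_0}{2}\int_{-1}^0\eta(\zeta+t)\eta(\zeta+t+1)\,dt,
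$$
$$
F=K(Y-\sin\theta_0-\eta\cos\theta_0)\,\delta\eta .
$$
Both $N$ and $F$ are built from entire functions of translates of $v$, without derivatives. The map $N$ vanishes to second order and preserves evenness. The map $F$ vanishes to third order and sends even functions to odd ones. We write $N^{(2)}$ for the symmetric bilinear form of the quadratic part of $N$.

The determinant of $L(k)$ is $\mathcal D(k,c)=(m_2-c^2)d-gm_1^2$. It vanishes at $k=0$ when $c$ is the sound speed $c_0$, given by $c_0^2=1-g/d_0$. Expand
$$\frac{m_1^2}{m_2-c^2}=\frac1\lambda-\psi_1k^2+\psi_2k^4+\cdots,$$
$$
\psi_1=\frac{3-4c^2}{12\lambda^2},\qquad \psi_2=\frac1\lambda\Big(\frac2{45}-\frac{\psi_1}{12}-\frac1{360\lambda}\Big).
$$
Then

$$\frac{\mathcal D}{m_2-c^2}=-P+B_2k^2-B_4k^4+\cdots,\tag{4}$$

$$P=\frac g\lambda-d_0,\qquad B_2=d_1-\frac{c^2}{\alpha^2}+g\psi_1,\qquad B_4=\frac{d_1}{12}+g\psi_2 .$$

The lattice also has the uniformly prestrained states $\eta=\beta$, $r=2X-2K\beta/Y$. Linearizing about one of them replaces $\theta_0$ by $\theta_0+\beta$ in $L(k)$ and subtracts $8K\beta\cot(\theta_0+\beta)$ from $d_0$. With a dot on $L$ or $\mathcal D$ denoting $\partial_\beta$ at $\beta=0$,

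$$\dot{\mathcal D}=(m_2-c^2)(16\tau-8K\cot\theta_0-4\tau z)-2\gamma\tau m_1^2.\tag{5}$$

**Assumption A.** At $c=c_0$:

1. $B_2>0$.
2. $\mathcal D$ has exactly two positive zeros $k_1<k_2$. They are simple, and $k_2/k_1$ is not an integer.
3. The numbers $\kappa_i=\dot{\mathcal D}(k_i)/(k_i\,\partial_k\mathcal D(k_i))$ satisfy $\kappa_1\neq\kappa_2$.

Condition 3 says that prestrain changes the ratio $k_2/k_1$. The assumption is open in the parameters. The appendix verifies it for the values of [1],

$$\theta_0=25^\circ,\qquad K=0.073,\qquad\alpha=1.70,\tag{6}$$

which give the threshold $c_0^2\approx0.671$ found in [2].

We assume A from now on. By (4) and the implicit function theorem, the equation $\mathcal D(2i\varepsilon,c)=0$ defines $c$ as an analytic function of $\varepsilon^2$, with
$$c^2=c_0^2-4(1-c_0^2)B_2\,\varepsilon^2/d_0+O(\varepsilon^4).$$
Thus small $\varepsilon>0$ parametrizes all speeds slightly below $c_0$. The quantities $k_i$ and $\kappa_i$ continue smoothly to these speeds.

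## 3. Derivation of the continuum limit

For a pulse of width $1/\varepsilon$, we count $v$ and $c_0^2-c^2$ as $O(\varepsilon^2)$ and each derivative as $O(\varepsilon)$. The computation in this section is formal, and Section 4 justifies it.

### 3.1 Continuum equation for the displacement

Taylor expansion gives $\delta X+Y\delta\eta=-\frac12\cos\theta_0\,\eta'\eta''+O(\varepsilon^9)$. Hence the first equation of (2) integrates to

$$(M_2-c^2)r=(1-K)M_1X-\tfrac14K\cos\theta_0\,\eta'^2+O(\varepsilon^8).$$

It follows that

$$4M_1r=\gamma\Big(\frac X\lambda+\psi_1X''+\psi_2X''''\Big)-\frac{K\cos\theta_0}{\lambda}\eta'^2+O(\varepsilon^8).\tag{7}$$

The term $\psi_1X''$ comes from the discreteness of the lattice. It contributes at the same order as the dispersion retained in [1, 2], where it is absent.

### 3.2 Continuum equation for the rotation

With $\varphi=\theta_0+\eta$, the addition formula gives
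$$
Y\Delta X+(X+\cos\theta_0)\Delta Y=\sum_\pm\sin(2\varphi+\eta_\pm-\eta)-2\sin2\varphi .
$$
The right-hand side equals $(\cos2\theta_0-4\tau\eta)\Delta\eta-2\tau\eta'^2+O(\varepsilon^8)$. Up to $O(\varepsilon^8)$ we also have
$$
-XY=\eta\sin^2\theta_0+\tfrac32\tau\eta^2+\big(\tfrac12\cos^2\theta_0-\tfrac23\sin^2\theta_0\big)\eta^3,
$$
$$
-YX''=\eta''\sin^2\theta_0+\tau(2\eta\eta''+\eta'^2),\qquad -YX''''=\eta''''\sin^2\theta_0 .
$$
Substituting these and (7) into the second equation of (2), we obtain

$$B_2\eta''+P\eta+Q\eta^2+\big[B_4\eta''''+Q_3\eta^3+A_1\eta\eta''+E_1\eta'^2\big]=O(\varepsilon^8).\tag{8}$$

With $\mu=\gamma/\lambda-8$, the coefficients are $P=\mu\sin^2\theta_0-8K$ and
$$
Q=\tfrac32\tau\mu,\quad Q_3=\mu\big(\tfrac12\cos^2\theta_0-\tfrac23\sin^2\theta_0\big),\quad A_1=2\tau(\gamma\psi_1-2),\quad E_1=\frac{A_1}2+\frac{K\tau}\lambda .
$$
The first three terms of (8) have order $\varepsilon^4$, and the bracket has order $\varepsilon^6$. At $c=c_0$ we have $Q=12K\cot\theta_0>0$.

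## 4. Soliton solutions

Until Theorem 2, $B_2$ and $Q$ denote their values at $c_0$. Constants $C$ are independent of $\varepsilon$, which is always small. We set $x=\varepsilon\zeta$ and $S=\operatorname{sech}^2x$. The right and left null vectors of $L(0)$ at $c=c_0$ are
$$e_0=\Big(-\frac{d_0}{4\sin\theta_0},\,1\Big)^{\!\top},\qquad e_0^*=\Big(-\frac{d_0}{(1-K)\sin\theta_0},\,1\Big).$$

For an odd decaying function $f$, let $\partial^{-1}f=-\int_0^\infty f(\cdot+t)\,dt$, which is even and decaying. Put
$$\mathbf N(v)=N(v)+(\partial^{-1}F(v),0).$$

### 4.1 Expansion to all orders

We first solve the lattice equation by a series in $S$, as was done for the fifth-order KdV equation in [18]. Let $\mathcal P_n=\operatorname{span}\{S,\dots,S^n\}$.

**Lemma 1.** *The equation $Lv=\mathbf N(v)$ has a formal solution $\sum_{n\ge1}\varepsilon^{2n}v_n$ with $v_n\in\mathcal P_n^2$ and $v_1=(6B_2/Q)\,S\,e_0$. Each $v_n$ is found by solving a finite triangular system.*

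*Proof.* Call a series admissible if its coefficient of $\varepsilon^{2n}$ lies in $\mathcal P_n$ for every $n\geq1$. We have
$$\partial_xS^j=-2jS^j\tanh x,\qquad \tanh^2x=1-S,\qquad \partial_x^2S^j=4j^2S^j-2j(2j+1)S^{j+1}.$$
By reflection symmetry, each monomial in the Taylor expansion of $N$ contains an even number of derivatives, and each one in $F$ contains an odd number. So $\mathbf N$ maps admissible series to admissible series divisible by $S^2$.

Since $M_2-c^2=\lambda+O(\partial^2)$ is formally invertible, the first equation expresses $r$ through $\eta$. The symbol (4) vanishes at $k=\pm2i\varepsilon$. Hence the second equation takes the form
$$(4\varepsilon^2-\partial_\zeta^2)(B_2+\cdots)\eta=Q\eta^2+\cdots,$$
where the dots denote terms of higher order. Both sides are admissible and divisible by $S^2$.

At order $\varepsilon^4$ the equation is solved by $\eta_1=6B_2S/Q$. At order $\varepsilon^{2n+2}$, with $n\ge2$, it reads
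$$B_2(4-\partial_x^2-12S)\eta_n=f_n,$$
where $f_n\in\operatorname{span}\{S^2,\dots,S^{n+1}\}$ is determined by $\eta_1,\dots,\eta_{n-1}$. Now
$$(4-\partial_x^2-12S)S^j=4(1-j^2)S^j+2(2j-3)(j+2)S^{j+1}.$$
The last coefficient never vanishes, so this operator is a triangular bijection from $\mathcal P_n$ onto that span. ∎

We write $v^{[n]}=\sum_{j\le n}\varepsilon^{2j}v_j$.

### 4.2 The localized core

Fix $h\in[0,\pi/2)$. Let $\mathcal X_h$ be the space of even continuous functions on $|\operatorname{Im}\zeta|\le h/\varepsilon$ that are holomorphic in the interior, real on $\mathbb R$, and $o(e^{-\varepsilon|\operatorname{Re}\zeta|})$ at infinity. Its norm is
$$\|f\|_h=\sup e^{\varepsilon|\operatorname{Re}\zeta|}|f(\zeta)| .$$
Translations and convolutions act along horizontal lines. By Cauchy's theorem, $\partial^{-1}$ maps odd functions of this class into $\mathcal X_h$, with norm at most $1/\varepsilon$.

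For $i=1,2$, choose real right and left null vectors $e_i,e_i^*$ of $L(k_i)$, continuous in $c$, with $e_i^*L'(k_i)e_i=2k_i$. Define
$$
\ell_i(f)=-\frac{e_i^*\hat f(k_i)}{2k_i},\qquad \Phi_i=e_i\tanh(\varepsilon\zeta)\sin(k_i\zeta),\qquad \mathcal Kf=\frac\varepsilon4e^{-2\varepsilon|\cdot|}*f .
$$
Here $\hat f(k)=\int_{\mathbb R} f(\zeta)e^{-ik\zeta}d\zeta$, and $\mathcal K=(4-\partial_x^2)^{-1}$. A contour shift gives

$$|\hat f(k_i)|\le C\varepsilon^{-1}e^{-k_ih/\varepsilon}\|f\|_h .\tag{9}$$

**Lemma 2.** *There are operators $\mathcal G$ and $\mathcal T$ on $\mathcal X_h$ with the following properties.*

*(a) $L\mathcal Gf=f-\sum_i\ell_i(f)L\Phi_i$ on $\mathbb R$. Also $\mathcal GLf=f$ whenever $f,Lf\in\mathcal X_h$.*

*(b) $\|\mathcal G-\varepsilon^{-2}B_2^{-1}e_0e_0^*\mathcal K\|\le C/\varepsilon$. In particular $\|\mathcal G\|\le C\varepsilon^{-2}$.*

*(c) $\|(I-\mathcal T)^{-1}\|\le C$, and $\|\mathcal G\mathbf N'(v)-\mathcal T\|\le C\varepsilon$ whenever $\|v-\varepsilon^2v_1\|_h\le\varepsilon^3$.*

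*Proof.* In any horizontal strip, $L(k)^{-1}=\operatorname{diag}(-c^{-2},0)+O(k^{-2})$ as $|k|\to\infty$. By Assumption A and Hurwitz's theorem, there is a fixed $\rho>0$ such that the only zeros of $\mathcal D$ in $|\operatorname{Im}k|\le\rho$ are $\pm2i\varepsilon$, $\pm k_1$ and $\pm k_2$. Subtracting the poles gives

$$L(k)^{-1}=\frac{E_0}{k^2+4\varepsilon^2}+\sum_i\frac{e_ie_i^*}{k^2-k_i^2}+\operatorname{diag}(-c^{-2},0)+H(k).\tag{10}$$

At $c=c_0$ the adjugate of $L(0)$ is $\lambda e_0e_0^*$, and $\mathcal D=\lambda B_2k^2+O(k^4)$. Therefore $E_0=B_2^{-1}e_0e_0^*+O(\varepsilon^2)$. The function $H$ is holomorphic in the strip, and the maximum principle gives $|H|\le C/(1+|k|^2)$ uniformly in $\varepsilon$. Its inverse Fourier transform is thus bounded by $Ce^{-\rho|\zeta|}$.

Let $\mathcal E$ be the inverse Fourier transform of (10), with principal values at $\pm k_i$. The $i$-th resonant term contributes $-e_ie_i^*\sin(k_i|\zeta|)/(2k_i)$. Define
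$$\mathcal Gf=\mathcal E*f-\sum_i\ell_i(f)\Phi_i .$$
Part (a) holds because $\mathcal E$ is a two-sided fundamental solution of $L$, and $\ell_i(Lf)=0$.

For even $f$, the $i$-th resonant contribution to $\mathcal Gf$ equals
$$
-\frac{e_ie_i^*}{2k_i}\Big[\hat f(k_i)(1-\tanh\varepsilon\zeta)\sin k_i\zeta+2\int_0^\infty\sin(k_it)f(\zeta+t)\,dt\Big].
$$
It is even. For $\operatorname{Re}\zeta\ge0$ we use (9), together with $|\sin k_i\zeta|\le e^{k_ih/\varepsilon}$ and $|1-\tanh\varepsilon\zeta|\le Ce^{-2\varepsilon\operatorname{Re}\zeta}$. This shows that it lies in $\mathcal X_h$, with norm at most $C\varepsilon^{-1}\|f\|_h$. The first term of (10) gives $\varepsilon^{-2}E_0\mathcal K$, and the last two give uniformly bounded operators. This proves (b).

For (c), delete all translations in $N^{(2)}$. The result is the pointwise form
$$\bar N(v,v)=\big(-\tfrac12(1-K)\cos\theta_0\,\eta^2,\ -4\cos\theta_0\,r\eta-12\tau\eta^2\big),$$
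which satisfies $e_0^*\bar N(e_0,e_0)=12K\cot\theta_0=Q$. Set
$$\mathcal Tw=\frac{12}{Q}\,e_0\,\mathcal K\big[S\,e_0^*\bar N(e_0,w)\big].$$

Since $F$ is cubic and $\|\partial^{-1}\|\le1/\varepsilon$, we have $\mathbf N'(v)=2\varepsilon^2N^{(2)}(v_1,\cdot)+O(\varepsilon^3)$. By (b), $\mathcal G\mathbf N'(v)$ is within $C\varepsilon$ of the operator obtained from $\mathcal T$ by restoring the translations. A typical term is then $\mathcal K[S(\cdot+s)w(\cdot+t)]$, which is the translate by $t$ of $\mathcal K[S(\cdot+s-t)w]$. Removing these two translations costs $C\varepsilon\|w\|_h$, because $|\partial_\zeta S|\le C\varepsilon$ and $\partial_\zeta\mathcal K$ has norm $O(\varepsilon)$.

In the variable $x$, neither $\mathcal X_h$ nor $\mathcal T$ depends on $\varepsilon$. The operator $\mathcal T$ gains a derivative and decay, so it is compact. If $w=\mathcal Tw$, then $w=\phi e_0$ with $\phi_{xx}-4\phi+12S\phi=0$. The decaying solutions of this equation are multiples of the odd function $S_x$, so $w=0$. The Fredholm alternative completes the proof. ∎

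**Lemma 3.** *There is $V\in\mathcal X_h$ with $\|V-v^{[n]}\|_h\le C_n\varepsilon^{2n+2}$ for every $n$, such that*

$$LV=\mathbf N(V)-\sum_i\ell_i^0L\Phi_i,\qquad|\ell_i^0|\le C\varepsilon^3e^{-k_ih/\varepsilon}.\tag{11}$$

*Proof.* By Lemma 2(c), the map
$$v\mapsto v-(I-\mathcal T)^{-1}\big(v-\mathcal G\mathbf N(v)\big)$$
has Lipschitz constant $O(\varepsilon)$ on the ball $\|v-\varepsilon^2v_1\|_h\le\varepsilon^3$. All derivatives of $S$ are $O(e^{-2|\operatorname{Re}x|})$ on the strip. So Lemma 1 and Taylor's theorem give
$$\|Lv^{[n]}-\mathbf N(v^{[n]})\|_h\le C_n\varepsilon^{2n+2}.$$
By Lemma 2(a) and (b), the map therefore moves $v^{[n]}$ by $O(\varepsilon^{2n})$.

Taking $n=2$ shows that the ball is mapped into itself. Hence there is a fixed point $V=\mathcal G\mathbf N(V)$, and it lies within $O(\varepsilon^{2n})$ of each $v^{[n]}$. Replacing $n$ by $n+1$ gives the stated bound. Finally, (11) follows from Lemma 2(a) and (9), with $\ell_i^0=\ell_i(\mathbf N(V))$. ∎

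### 4.3 The periodic tails

Fix $0<\sigma<\pi k_1(c_0)/2$. Choose $h<\pi/2$ and $\sigma<\sigma_1<\sigma_2<hk_1(c_0)$. By Dirichlet's theorem there are coprime integers $n_1,n_2$ with
$$1\le n_1\le e^{\sigma_1/\varepsilon},\qquad\Big|\frac{k_2}{k_1}-\frac{n_2}{n_1}\Big|\le\frac{e^{-\sigma_1/\varepsilon}}{n_1}.$$
Since $k_2/k_1$ stays away from the integers, $n_2>n_1\ge2$. In particular, neither integer divides the other. Put
$$R=e^{-\sigma_2/\varepsilon}+\frac{e^{-\sigma_1/\varepsilon}}{n_1},\qquad\Gamma=n_1+\varepsilon^{-2}.$$
Here $R$ will bound the tails and $\Gamma$ the reciprocals of the small divisors. The point of this choice is that

$$|\ell_i^0|\le R\le2e^{-\sigma_1/\varepsilon},\qquad \Gamma R\ \text{ is exponentially small in }1/\varepsilon.\tag{12}$$

Let $\vartheta_1=0$ and $\vartheta_2=n_2k_1/(n_1k_2)-1$, so that $|\vartheta_i|\le R$.

For a constant $C_0$ to be chosen later, consider parameters $\xi=(a_1,a_2,\beta,\nu)$ in the cube $|\xi|_\infty\le C_0R$, and set $\omega=k_1(1+\nu)/n_1$. Then
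$$n_i\omega=k_i(1+\nu+\vartheta_i)+O(R^2).$$
Constants may now depend on $C_0$.

**Lemma 4.** *There are an even $2\pi/\omega$-periodic function $\Theta=\Theta_\xi$ and real numbers $f_1(\xi),f_2(\xi)$ such that*
$$\Theta=\beta e_0+\sum_ia_ie_i\cos(n_i\omega\zeta)+Z,\qquad|Z|+|Z_2'|\le C\Gamma R^2,$$
$$f_i=\nu+\kappa_i\beta+\vartheta_i+O(\Gamma R^2),$$
*where $Z_2$ is the second component of $Z$. The quantities $f_i$, $\Theta$ and $Z_2'$ are continuous in $\xi$, locally uniformly in $\zeta$. Let $y_\Theta$ be the mean-zero primitive of $F(\Theta)$. If $f_1=f_2=0$, then $\Theta$ solves (3) with $y=y_\Theta+\text{const}$.*

*Proof.* We work with absolutely summable cosine series in $\omega\zeta$, and denote the $n$-th coefficient by $[\,\cdot\,]_n$. We allow complex $a_1,a_2,\beta$ of modulus at most $2C_0R$. In $\mathbf N$ we now take $\partial^{-1}$ to be the mean-zero primitive, which has norm at most $Cn_1$. By (12), on functions of size $O(R)$ the map $\mathbf N$ has size $O(R^2)$ and Lipschitz constant $O(R)$.

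We determine $Z$ by the following equations.

- For $n\notin\{0,n_1,n_2\}$, set $[Z]_n=L(n\omega)^{-1}[\mathbf N(\Theta)]_n$. Since $|n_i\omega-k_i|\le CR\le\omega/2$, we have $|n\omega-k_i|\ge\omega/2$. Hence (10) gives $|L(n\omega)^{-1}|\le C\Gamma$.
- For $n=0$, set $[Z]_0=([N_2(\Theta)]_0/(4\sin\theta_0),\,0)$. This solves the mean of the second equation, because the second row of $L(0)$ annihilates $e_0$. The mean of the first equation is absorbed by the constant in $y$.
- For $n=n_i$, take $[Z]_n$ orthogonal to $e_i$, and require the orthogonal projection of $[L\Theta-\mathbf N(\Theta)]_n$ onto $\ker e_i^*$ to vanish. The linear map to be inverted has a uniformly bounded inverse, and $a_iL(n_i\omega)e_i=O(R^2)$.

These equations define a contraction with constant $O(\Gamma R)$ on a ball $\|Z\|\le C\Gamma R^2$. The fixed point is holomorphic in $(a_1,a_2,\beta)$ and real for real parameters. It is continuous in $\nu$, since the translations and multipliers involved are uniformly bounded and strongly continuous in $\nu$. The second row of $L(k)^{-1}$ is $O(k^{-2})$, which gives $Z_2\in C^2$ and the claims about $Z_2'$.

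It remains to solve
$$b_i:=e_i^*[L\Theta-\mathbf N(\Theta)]_{n_i}=0,\qquad i=1,2.$$
Products of the two cosines contain only the modes $0$, $2n_1$, $2n_2$ and $n_2\pm n_1$. None of these equals $n_1$ or $n_2$. So the only quadratic contribution to $b_i$ is the interaction with $\beta e_0$.

The vector $e_0$ is tangent to the curve of prestrained states. Consequently
$$-2N^{(2)}(e_0,e\cos k\zeta)=\dot L(k)e\cos k\zeta$$
for any vector $e$. The adjugate of $L(k_i)$ is a nonzero multiple of $e_ie_i^*$, so Jacobi's formula gives $e_i^*\dot L(k_i)e_i=2k_i^2\kappa_i$. We conclude that
$$b_i=2k_i^2a_i(\nu+\vartheta_i+\kappa_i\beta)+O(\Gamma R^3).$$

If $a_1=0$, the contraction preserves the series whose modes are multiples of $n_2$. Since $n_1$ is not such a multiple, $b_1=0$. In the same way $b_2=0$ when $a_2=0$. Thus $f_i=b_i/(2k_i^2a_i)$ is holomorphic in $a_i$. Cauchy's formula on $|a_i|=2C_0R$ gives its continuity and the stated estimate. ∎

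### 4.4 Exact travelling waves

**Theorem 1 (Existence).** *Suppose that Assumption A holds, and let $0<\sigma<\pi k_1(c_0)/2$. There is $c_*<c_0$ such that, for every $c\in(c_*,c_0)$, the lattice (1) has a smooth travelling wave of speed $c$ whose profile $v=(r,\eta)$ is even and satisfies*
$$|v(\zeta)-v^{[n]}(\zeta)|\le C_n\varepsilon^{2n+2}e^{-\varepsilon|\zeta|}+e^{-\sigma/\varepsilon}\qquad(\zeta\in\mathbb R,\ n\ge1).$$
*Moreover, there are a periodic travelling wave $\Theta$ and a shift $\zeta_0$ such that $v(\zeta)-\Theta(\zeta\pm\zeta_0)\to0$ exponentially as $\zeta\to\pm\infty$.*

*Proof.* From now on we work on the real line, in $\mathcal X_0$. Fix $\zeta_0$ with $\sin(k_i\zeta_0)\ne0$ for $i=1,2$ at $c=c_0$. Let $\chi=\frac12(1+\tanh\varepsilon\zeta)$ and
$$\langle f\rangle=\chi\,f(\cdot+\zeta_0)+(1-\chi)\,f(\cdot-\zeta_0).$$
This operation preserves parity and fixes constants. We seek
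$$v=V+\langle\Theta\rangle+w,\qquad y=\langle y_\Theta\rangle+\text{const}+\partial^{-1}\big[F(v)-\langle y_\Theta\rangle'\big],$$
with $w\in\mathcal X_0$ and the constant of Lemma 4. Then $y'=F(v)$. If $f_1=f_2=0$, then by (11) the first equation of (3) becomes

$$Lw=\mathcal M-\mathcal C+\sum_i\ell_i^0L\Phi_i,\tag{13}$$

where $\mathcal C=L\langle\Theta\rangle-\langle L\Theta\rangle$ and
$$\mathcal M(\xi,w)=N(v)-N(V)-\langle N(\Theta)\rangle+\big(\partial^{-1}[F(v)-F(V)-\langle y_\Theta\rangle'],\,0\big).$$
These expressions are defined for every $\xi$ in the cube.

*Step 1: the commutator.* We have $\mathcal C=[L,\chi]\big(\Theta(\cdot+\zeta_0)-\Theta(\cdot-\zeta_0)\big)$, and
$$|[L,\chi]f(\zeta)|\le C\varepsilon e^{-2\varepsilon|\zeta|}\Big(\sup_{|t|\le1}|f(\zeta+t)|+|f_2'(\zeta)|\Big).$$
By Lemma 4,
$$\Theta(\zeta+\zeta_0)-\Theta(\zeta-\zeta_0)=-2\sum_ia_i\sin(k_i\zeta_0)\,e_i\sin k_i\zeta+O(\Gamma R^2+R^2|\zeta|),$$
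and the second component of the remainder has a derivative of the same size. Since $L(e_i\sin k_i\zeta)=0$, we have $[L,\chi](e_i\sin k_i\zeta)=\frac12L\Phi_i$. Therefore

$$\mathcal C=-\sum_ia_i\sin(k_i\zeta_0)L\Phi_i+\mathcal C_1,\qquad\|\mathcal C_1\|_0\le C\Gamma R^2.\tag{14}$$

*Step 2: the nonlinear terms.* Write $\Xi=\langle\Theta\rangle$. As $\zeta\to\pm\infty$, $\Xi$ differs from $\Theta(\cdot\pm\zeta_0)$ by $O(Re^{-2\varepsilon|\zeta|})$. Since $N$ vanishes to second order,
$$\|N(V+\Xi)-N(V)-N(\Xi)\|_0\le C\varepsilon^2R,\qquad\|N(\Xi)-\langle N(\Theta)\rangle\|_0\le CR^2 .$$
For the cubic map $F$, the corresponding bounds are $C\varepsilon^4R$ and $CR^3$. Also,
$$\langle y_\Theta\rangle'-\langle F(\Theta)\rangle=\chi'\int_{\zeta-\zeta_0}^{\zeta+\zeta_0}F(\Theta)=O(R^3e^{-2\varepsilon|\zeta|}).$$
After applying $\partial^{-1}$ we obtain, for $\|w\|_0=O(R)$,

$$\|\mathcal M(\xi,0)\|_0\le C\varepsilon^2R,\qquad\|\partial_w\mathcal M-\mathbf N'(V)\|\le CR.\tag{15}$$

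For fixed $w$, both $\mathcal M$ and $\mathcal C_1$ are continuous in $\xi$ with values in $\mathcal X_0$. Indeed, the terms defining them are locally uniformly continuous in $\xi$, and are $o(e^{-\varepsilon|\zeta|})$ uniformly in $\xi$.

*Step 3: the decaying part.* Consider the map
$$w\mapsto w-(I-\mathcal T)^{-1}\big(w-\mathcal G(\mathcal M(\xi,w)-\mathcal C_1)\big).$$
By Lemma 2, (12), (14) and (15), it sends $0$ to a function of norm $O(R)$, and it has Lipschitz constant $O(\varepsilon)$ on any ball of radius $O(R)$. So it has a fixed point $w(\xi)=\mathcal G(\mathcal M-\mathcal C_1)$, continuous in $\xi$, with $\|w\|_0\le CR$. At this point $\|\mathcal M-\mathcal C_1\|_0\le C\varepsilon^2R$. Hence (9), with $h=0$, gives
$$|\ell_i(\mathcal M-\mathcal C_1)|\le C\varepsilon R .$$

*Step 4: the four parameters.* By Lemma 2(a) and (14), equation (13) holds if the first two of the following four equations hold:
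$$a_i\sin(k_i\zeta_0)=-\ell_i^0-\ell_i(\mathcal M-\mathcal C_1),\qquad f_i(\xi)=0\qquad(i=1,2).$$
The last two read $\nu+\kappa_i\beta=-\vartheta_i+O(\Gamma R^2)$. Since $\kappa_1\ne\kappa_2$ and $\sin(k_i\zeta_0)\neq0$, we can invert the left-hand sides. The system becomes $\xi=\Psi(\xi)$, where $\Psi$ is continuous and
$$|\Psi(\xi)|_\infty\le C_*R+C(\varepsilon+\Gamma R)R .$$
The constant $C_*$ comes only from $|\ell_i^0|,|\vartheta_i|\le R$, so it does not depend on $C_0$. Take $C_0=2C_*$. For small $\varepsilon$, $\Psi$ maps the cube into itself, and Brouwer's theorem gives a solution.

We have now solved (3), with $|v-V|\le CR\le e^{-\sigma/\varepsilon}$. The stated estimate follows from Lemma 3, and the behaviour at infinity follows from the ansatz. The second row of (3) gives $\eta\in C^2$, and the first then gives $r\in C^1$. Repeating this shows that $v$ is smooth. ∎

**Theorem 2 (Amplitude, speed and width).** *For the waves of Theorem 1, let $\Lambda=\eta(0)$ and $W=1/\varepsilon$. Then $\eta=\Lambda\operatorname{sech}^2(\zeta/W)+O(\Lambda^2)$ uniformly in $\zeta$, and*

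$$\Lambda W^2=\frac{B_2\tan\theta_0}{2K}+O(\Lambda),\tag{16}$$

$$c^2=1-\frac{4(1-K)(\sin^2\theta_0+\tau\Lambda)}{d_0+8\tau\Lambda-\Omega\Lambda^2}+O(\Lambda^3).\tag{17}$$

*Here*
$$\Omega=\frac{Q_3}2+\frac{K\tau J}{6\lambda}-\frac{B_4J^2}4,\qquad J=\frac{2Q}{3B_2},$$
*and $B_2$, $J$, $\Omega$ are evaluated at $c_0$. More generally, $c^2$ has an asymptotic expansion in $\Lambda$ to every order, computable from Lemma 1.*

*Proof.* By Theorem 1, $\Lambda\sim\sum_n\varepsilon^{2n}\eta_n(0)$, with $\eta_1(0)=6B_2/Q>0$. This gives the profile and (16). Inverting the series and substituting into $c^2(\varepsilon)$ gives the last claim.

For (17) we may replace $\eta$ by the second component of $v^{[4]}$. It satisfies (8), with coefficients evaluated at $c$ and a remainder $O(\varepsilon^8e^{-\varepsilon|\zeta|})$. Multiply by $\eta'$ and integrate over $(-\infty,0)$. Using $\int\eta\eta'\eta''=-\frac12\int\eta'^3$, we find
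$$\frac P2\Lambda^2+\frac Q3\Lambda^3+\frac{Q_3}4\Lambda^4-\frac{B_4}2\eta''(0)^2+\frac{K\tau}\lambda\int_{-\infty}^0\eta'^3\,d\zeta=O(\varepsilon^{10}).$$
To leading order, the orbit in the phase plane is $\eta'^2=J\eta^2(\Lambda-\eta)$. Hence $\eta''(0)=-J\Lambda^2/2$ and $\int_{-\infty}^0\eta'^3\,d\zeta=J\Lambda^4/12$, with relative errors $O(\Lambda)$. Dividing by $\Lambda^2/2$ gives

$$P+\tfrac23Q\Lambda+\Omega\Lambda^2=O(\Lambda^3).\tag{18}$$

Finally, $P+\frac23Q\Lambda=\mu(\sin^2\theta_0+\tau\Lambda)-8K$ and $c^2=1-\gamma/(8+\mu)$. Solving for $\mu$ gives (17). ∎

The tails are not needed in order to observe these laws.

**Theorem 3 (Localized data).** *With $\sigma$ as in Theorem 1, there is $T_0>0$ such that the following holds for small $\varepsilon$. Start (1) from the positions and velocities of the localized profile $V=(V_1,V_2)$ travelling at speed $c$. Then*
$$\sup_j|\theta_j(T)-V_2(j-cT)|\le e^{-\sigma/\varepsilon}\qquad\text{for }|T|\le T_0\varepsilon^{-3}.$$

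*Proof.* The functions $L\Phi_i$ and their derivatives are $O(\varepsilon e^{-2\varepsilon|\zeta|})$. By (11), the travelling profile solves (1) up to a residual of $\ell^2$ norm at most $e^{-\sigma_2/\varepsilon}$. For the error $(\tilde U,\tilde\theta)$, define
$$
\begin{aligned}
\mathsf E=\sum_j\Big\{&\frac{4\cos^2\theta_0}{1-K}\big[(\partial_T\tilde U_j)^2+(\tilde U_{j+1}-\tilde U_j)^2\big]+\alpha^{-2}(\partial_T\tilde\theta_j)^2\\
&+d_0\tilde\theta_j^2+d_1(\tilde\theta_{j+1}-\tilde\theta_j)^2+4\tau\tilde\theta_j(\tilde U_{j+1}-\tilde U_{j-1})\Big\}.
\end{aligned}
$$
The linear part of (1) conserves $\mathsf E$. In Fourier variables, $\mathsf E$ is coercive in the velocities, the differences of $\tilde U$, and $\tilde\theta$, provided $d_0+d_1z-g(1-z/4)>0$ on $[0,4]$. This affine function equals $d_0-g>0$ at $z=0$ and $4+4K$ at $z=4$.

As long as $\mathsf E\le\varepsilon^4$, the nonlinear forces have Lipschitz constant $O(\varepsilon^2)$ in these variables. Hence
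$$|\partial_T\sqrt{\mathsf E}|\le C\varepsilon^2\sqrt{\mathsf E}+Ce^{-\sigma_2/\varepsilon}.$$
Gronwall's inequality gives the claim if $CT_0<\sigma_2-\sigma$. ∎

## 5. A direct comparison with [1] and [2]

Put $B_c=d_1-c^2/\alpha^2$. After division by $\alpha^2$, the soliton equation of Duong and Reynolds is

$$(B_c-4\tau\eta)\eta''+P\eta+Q\eta^2+\Big(\frac\tau\lambda-2\tau\Big)\eta'^2=0.\tag{19}$$

That of Deng et al., in the form given in [2], is $B_c\eta''+P\eta+\frac23Q\eta^2=0$.

Both have $B_c$ where the lattice has
$$B_2=B_c+\frac{g(3-4c^2)}{12(1-c^2)^2}.$$
Unless $c_0^2=3/4$, their width at a given speed is therefore wrong at leading order. Adding nonlinear terms cannot repair this. For the parameters (6), $B_c=0.3376$ and $B_2=0.4988$, so the predicted width is $\sqrt{B_c/B_2}\approx0.82$ times the true one.

For the speed, put $J_c=2Q/(3B_c)$. The integration used in Theorem 2, applied to (19), gives (18) with $\Omega$ replaced by $\tau J_c/(6\lambda)$. The $\operatorname{sech}^2$ ansatz of [2] replaces $\Omega$ by $\frac23(\tau/\lambda-6\tau)J_c$. For the lattice with parameters (6),
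$$B_4=0.0791,\qquad Q=1.8786,\qquad Q_3=0.9535,\qquad J=2.511,\qquad\Omega=0.388 .$$
Writing $c^2=c_0^2-c_1\Lambda+c_2\Lambda^2+\cdots$ and evaluating the formulas, we obtain the following table.

| Model | $c_1$ | $c_2$ | $\lim\Lambda W^2$ | Error in $c^2$ |
|---|---|---|---|---|
| Deng et al. [1] | 0.1365 | 0.139 | 1.617 | order $\Lambda$ |
| Duong–Reynolds [2], ansatz | 0.2047 | 0.770 | 1.078 | order $\Lambda^2$ |
| Duong–Reynolds [2], equation (19) | 0.2047 | 0.194 | 1.078 | order $\Lambda^2$ |
| Lattice, (16) and (17) | 0.2047 | 0.248 | 1.593 | $O(\Lambda^3)$ |

Thus Theorem 2 confirms the correction made in [2] to the slope $c_1$, and supplies the correct next coefficient and the correct width. The amplitude–width product of [1] is nearly right only because its errors in the dispersion and in the nonlinearity almost cancel.

At $\Lambda=0.05$, formula (17) without its remainder gives $c^2=0.6613$. The values quoted in [2] are $0.6646$ for the model of [1], $0.6624$ for the revised ansatz, and $0.6448$ for the simulation in [1]. Our formula does not reproduce the last figure. The term $c_2\Lambda^2$ is only about $0.0006$, which suggests that the simulated figure is not the speed of a steady wave of that amplitude. We do not prove this, since our constants, including $c_*$, are not explicit.

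We also give no lower bound on the tails. Whether they can vanish at special parameter values remains open.

## 6. Appendix: detailed verification of Assumption A

For the parameters (6) and $c=c_0$, to five decimals,
$$d_0=2.01285,\quad d_1=0.56979,\quad g=0.66227,\quad c^2=0.67098,\quad c^2/\alpha^2=0.23217 .$$
Condition 1 holds because $B_2=0.33762+0.16114>0$. For condition 2 we consider three ranges.

*i) The range $0<k\le2.1$.* Write $k^2/z=1+z\varrho(z)$. Since $k^2=4\arcsin^2(\sqrt z/2)$, the power series $\varrho$ has positive coefficients. Using $m_1^2=m_2(1-z/4)$ and $\lambda d_0=g$, we get
$$\frac{\mathcal D}{z\,m_2}=\lambda\Big[d_1-\frac{c^2}{\alpha^2}(1+z\varrho)\Big]-c^2\varrho\,d+\frac g4 .$$
Here $\partial_kd=2k(d_1m_1-c^2/\alpha^2)>0$, because $d_1m_1(2.1)>0.234$. So the right-hand side has negative derivative. Since $\mathcal D(1.9)>0.002$ and $\mathcal D(2)<-0.03$, there is exactly one zero $k_1$ in this range. It lies in $(1.9,2)$, and $\partial_k\mathcal D(k_1)<0$.

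*ii) The range $2.1\le k\le4$.* Here $d>0$. Indeed, $d_0>c^2k^2/\alpha^2$ for $k\le2.9$; we have $z>3.9$ on $[2.9,\pi]$; and on $[\pi,4]$, $d$ decreases to $d(4)>0.18$. On $[2.1,2.2]$,
$$(m_2-c^2)d<0.012\times3.3<0.089<gm_1^2 .$$
On $[2.2,4]$ we have $m_2<c^2$. Hence $\mathcal D<0$ throughout.

*iii) The range $k\ge4$.* Here $c^2k^2-z>6.7$, and
$$\frac{\mathcal D}{c^2-m_2}=-d-\frac{g\sin^2k}{c^2k^2-z}.$$
The derivative of $-d$ is at least $8c^2/\alpha^2-2d_1>0.71$. The derivative of the last term has modulus at most
$$g\Big[\frac1{6.7}+\frac{2c^2k+2}{(c^2k^2-4)^2}\Big]<0.21 .$$
So the function has positive derivative. It is negative at $4$ and exceeds $0.04$ at $4.1$. There is therefore exactly one zero $k_2$ in this range. It lies in $(4,4.1)$, and $\partial_k\mathcal D(k_2)>0$.

In particular $2<k_2/k_1<2.16$, which completes condition 2.

For condition 3, formula (5) reads
$$\dot{\mathcal D}=(m_2-c^2)(4.8760-1.5321z)-2.8405\,m_1^2 .$$
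At $k_1$ we have $0<m_2-c^2<0.063$, $z>2.64$ and $m_1^2>0.206$. Hence $\dot{\mathcal D}<0.053-0.585<0$.

At $k_2$ we have $|m_2-c^2|<0.485$, $3.14<z<3.31$ and $m_1^2>0.0357$. Hence $\dot{\mathcal D}<0.097-0.101<0$.

Since $\partial_k\mathcal D$ has opposite signs at the two zeros, $\kappa_1>0>\kappa_2$. Assumption A holds, and Theorems 1 and 3 apply with $\sigma=2.98$.

## References

[1] B. Deng, J. R. Raney, V. Tournat and K. Bertoldi. Elastic vector solitons in soft architected materials. *Phys. Rev. Lett.* 118, 204102, 2017.

[2] M. H. Duong and M. J. Reynolds. Phase-space analysis of elastic vector solitons in flexible mechanical metamaterials. arXiv:2510.19837, 2025.

[3] B. Deng, V. Tournat and K. Bertoldi. Effect of predeformation on the propagation of vector solitons in flexible mechanical metamaterials. *Phys. Rev. E* 98, 053001, 2018.

[4] B. Deng, J. Li, V. Tournat, P. K. Purohit and K. Bertoldi. Dynamics of mechanical metamaterials: a framework to connect phonons, nonlinear periodic waves and solitons. *J. Mech. Phys. Solids* 147, 2021.

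[5] B. Deng, J. R. Raney, K. Bertoldi and V. Tournat. Nonlinear waves in flexible mechanical metamaterials. *J. Appl. Phys.* 130, 2021; arXiv:2302.10236.

[6] J. N. Grima and K. E. Evans. Auxetic behavior from rotating squares. *J. Mater. Sci. Lett.* 19, 1563–1565, 2000.

[7] G. Friesecke and R. L. Pego. Solitary waves on FPU lattices: I. *Nonlinearity* 12, 1999.

[8] J. T. Beale. Exact solitary water waves with capillary ripples at infinity. *Comm. Pure Appl. Math.* 44, 1991.

[9] C. J. Amick and J. F. Toland. Solitary waves with surface tension I. *Arch. Ration. Mech. Anal.* 118, 1992.

[10] S. M. Sun and M. C. Shen. Exponentially small estimate for a generalized solitary wave solution to the perturbed K-dV equation. *Nonlinear Anal.* 23, 1994.

[11] E. Lombardi. *Oscillatory Integrals and Phenomena Beyond all Algebraic Orders.* Lecture Notes in Mathematics 1741, Springer, 2000.

[12] T. E. Faver and J. D. Wright. Exact diatomic Fermi–Pasta–Ulam–Tsingou solitary waves with optical band ripples at infinity. *SIAM J. Math. Anal.* 50, 2018.

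[13] T. E. Faver and H. J. Hupkes. Mass and spring dimer Fermi–Pasta–Ulam–Tsingou nanopterons with exponentially small, nonvanishing ripples. *Stud. Appl. Math.* 150, 2023.

[14] S. Deng and S.-M. Sun. Existence of generalized solitary waves for a diatomic Fermi–Pasta–Ulam–Tsingou lattice. *J. Differential Equations* 423, 2025.

[15] T. E. Faver. Phase-shifted nanopteron solutions to a singularly perturbed Korteweg–de Vries equation. arXiv:2608.19097, 2026.

[16] M. Ehrnström, J. Escher and E. Wahlén. Steady water waves with multiple critical layers. *SIAM J. Math. Anal.* 43, 2011.

[17] M. Ehrnström, M. A. Johnson, O. I. H. Maehlen and F. Remonato. On the bifurcation diagram of the capillary–gravity Whitham equation. *Water Waves* 1, 2019.

[18] Y. Pomeau, A. Ramani and B. Grammaticos. Structural stability of the Korteweg–de Vries solitons under a singular perturbation. *Physica D* 31, 1988.
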